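\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{paralist}

\title{Laws of virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
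\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\maketitle

\begin{abstract}
Let $Q$ be a finite group. We prove that every group mapping to $Q$ with nilpotent kernel has a finite basis for its laws if and only if the Sylow subgroups of $Q$ are abelian. In particular, all groups with a nilpotent normal subgroup of index $n$ are finitely based if and only if $n$ is cube-free. The positive direction comes from a hereditary finite basis theorem for virtually nilpotent groups that extends the theorems of Lyndon and of Oates--Powell. Its proof combines a bound on the Fitting index of critical groups with a Noetherian property of the layers of a central series, valid in all ranks at once.
\end{abstract}

\section{Introduction}

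Nilpotent groups have finite bases for their laws, and so do finite groups. This paper determines exactly which finite quotients allow these two facts to be combined.

\para{Laws}
A \emph{law} of a group $G$ is a word all of whose values in $G$ are trivial. The groups that satisfy every law of $G$ form the variety $\var(G)$. A variety is \emph{finitely based} if it can be defined by finitely many laws, and \emph{hereditarily finitely based} if this is true of all its subvarieties, itself included. We apply both terms to $G$ when they apply to $\var(G)$. Our general reference is Hanna Neumann's book \cite{Neumann}.

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and longer commutators are left-normed. For a group $X$, the lower central series is $\gamma_j(X)$, the commutator subgroup is $X'$, and the subgroup generated by $e^{\text{th}}$ powers is $X^e$. ``Class $c$'' means nilpotent of class at most $c$.

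\para{The finite basis problem}
Lyndon \cite{Lyndon} proved that nilpotent groups are finitely based, and Oates--Powell \cite{OatesPowell} proved the same for finite groups. Cohen \cite{Cohen} treated metabelian groups. After further work of Bryant--Newman \cite{BryantNewman} and Krasil'nikov--Shmel'kin \cite{KrasilnikovShmelkin}, among others, Krasil'nikov \cite{Krasilnikov} proved that every group with nilpotent commutator subgroup is finitely based. On the other hand, Ol'shanskii \cite{Olshanskii} showed that there are varieties with no finite basis. See Gupta--Krasilnikov \cite{GuptaKrasilnikov} for a survey.

In 1965 Shmel'kin asked whether all polycyclic groups and all matrix groups are finitely based. Yue \cite{Yue} recently answered both questions in the negative, with a polycyclic subgroup of $\GL_{20}(\Z)$ and with matrix groups over every infinite field. A polycyclic group has a finite-index subgroup to which Krasil'nikov's theorem applies, so the obstruction lies in passing to a finite extension.

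\para{Virtually nilpotent groups}
The basic case is that of a finite extension of a nilpotent group. The study of the laws of these groups goes back at least to Cossey \cite{Cossey}. If the finite quotient $Q$ is abelian, then Krasil'nikov's theorem gives a finite basis. As far as we know, there was no nonabelian $Q$ for which all extensions of nilpotent groups by $Q$ were known to be finitely based. Our first theorem settles the question for every $Q$.

\begin{maintheorem}[Sylow criterion]
\label{main:criterion}
For a finite group $Q$, the following are equivalent.
\begin{compactenum}[\upshape(i)]
\item All Sylow subgroups of $Q$ are abelian.
\item Every group admitting a homomorphism to $Q$ with nilpotent kernel is hereditarily finitely based.
\item Every finitely generated group admitting a homomorphism to $Q$ with nilpotent kernel is finitely based.
\end{compactenum}
\end{maintheorem}

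\begin{remark}
The homomorphisms in Theorem~\ref{main:criterion} are not required to be surjective. Nor is $Q$ required to be solvable: for instance, all nilpotent-by-$A_5$ groups are finitely based.
\end{remark}

\noindent
If only the index is prescribed, the answer takes the following form.

\begin{maintheorem}[Index criterion]
\label{main:index}
Let $n\geq 1$. Every group with a nilpotent normal subgroup of index $n$ is finitely based if and only if $n$ is not divisible by the cube of a prime.
\end{maintheorem}

\para{Finite bases}
The positive halves of these theorems follow from a statement about an individual group.

\begin{maintheorem}[Finite basis theorem]
\label{main:positive}
Let $N$ be a nilpotent normal subgroup of finite index in a group $G$. Assume that for every Sylow subgroup $S/N$ of $G/N$, the group $S'$ is nilpotent. Then $G$ is hereditarily finitely based.
\end{maintheorem}

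\noindent
The cases $N=G$ and $N=1$ are the theorems of Lyndon and of Oates--Powell. The latter is used in the proof. Theorem~\ref{main:positive} applies to every crystallographic group whose point group has abelian Sylow subgroups. Among these are all the wallpaper groups other than $p4m$ and $p4g$.

\para{Groups with no finite basis}
A finite group is \emph{minimal nonabelian} if it is nonabelian and all its proper subgroups are abelian. The negative halves of Theorems~\ref{main:criterion} and \ref{main:index} require an example for each such $p$-group, for every prime $p$.

\begin{maintheorem}[Examples at every prime]
\label{main:negative}
Let $P$ be a minimal nonabelian $p$-group. There is a finitely generated torsion-free nilpotent group $N$ with an action of $P$ such that $N\rtimes P$ is not finitely based.
\end{maintheorem}

\begin{remark}
Theorem~\ref{main:negative} shows that the hypothesis of Theorem~\ref{main:positive} cannot be dropped. We do not claim that this hypothesis is necessary for each individual group. For example, our methods do not decide whether $p4m$ and $p4g$ are finitely based.
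\end{remark}

\para{A chain condition}
There are two ingredients in the proof of Theorem~\ref{main:positive}. For $h,e,c\geq 1$, let $\cC(h,e,c)$ be the class of groups having a normal subgroup $D$ of index at most $h$ such that $D'D^e$ has class $c$. This class is not a variety in general, but laws behave on it as if all varieties were finitely based.

\begin{maintheorem}[Chain condition]
\label{main:chain}
Fix $h,e,c\geq 1$. Every set $\Sigma$ of words has a finite subset $\Sigma_0$ such that each group in $\cC(h,e,c)$ satisfying the laws $\Sigma_0$ satisfies the laws $\Sigma$.
\end{maintheorem}

\noindent
For $h=1$ this follows from Krasil'nikov's theorem. Our proof goes through the layers of a central series and applies Higman's lemma \cite{Higman} to each, a method that originates with Cohen \cite{Cohen}. The ordering by surjections that we use is adapted from Sam--Snowden \cite[\S 8]{SamSnowden}.

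\para{Critical groups}
A finite group is \emph{critical} if it does not lie in the variety generated by its proper sections. The varieties in Theorem~\ref{main:positive} can contain critical groups of unbounded order, so these cannot be bounded as in \cite{OatesPowell}. The second ingredient is that the index of their Fitting subgroups can still be bounded. No hypothesis on Sylow subgroups is needed here.

\begin{maintheorem}[Fitting index]
\label{main:fitting}
Let $G$ have a normal subgroup of class $c$ and index $h$. If a critical group $X$ satisfies all laws of $G$ in $h+1+(c+1)\binom{h+1}{2}$ variables, then $|X:\Fit(X)|\leq h$.
\end{maintheorem}

\para{Outline}
We prove Theorem~\ref{main:chain} in \S\ref{section:chain} and Theorem~\ref{main:fitting} in \S\ref{section:critical}. These are combined in \S\ref{section:positive} to give Theorem~\ref{main:positive}. In \S\ref{section:negative} we prove Theorem~\ref{main:negative}, and then deduce Theorems~\ref{main:criterion} and \ref{main:index}.

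\section{Systems of groups and the chain condition}
\label{section:chain}

The goal of this section is Theorem~\ref{main:chain}. In \S\ref{section:systems} we set up a sequence of free groups mapping onto a fixed finite group. In \S\ref{section:fox} we prove a Noetherian property for certain associated abelian groups, and in \S\ref{section:chainproof} we transfer it to the free groups.

\subsection{Systems of groups}
\label{section:systems}

\para{Systems}
Write $[n]=\{1,\ldots,n\}$. A surjection $f\colon[m]\to[n]$ is \emph{ordered} if
\[\min f^{-1}(1)<\min f^{-1}(2)<\cdots<\min f^{-1}(n).\]

\begin{definition}
A \emph{system} $A$ consists of groups $A_n$ for $n\geq 0$, together with a homomorphism $\theta_f\colon A_n\to A_m$ for each ordered surjection $f\colon[m]\to[n]$. A \emph{subsystem} $B$ consists of subgroups $B_n\leq A_n$ with $\theta_f(B_n)\leq B_m$ for all $f$. The system $A$ is \emph{Noetherian} if every ascending chain of subsystems is eventually constant.
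\end{definition}

No compatibility with composition is required of the $\theta_f$. Subsystems and quotients of Noetherian systems are Noetherian. Conversely, suppose that $B$ is a subsystem of normal subgroups and that $B$ and $A/B$ are Noetherian. Then $A$ is Noetherian, because two nested subgroups of $A_n$ are equal once they have the same intersection with $B_n$ and the same image in $A_n/B_n$.

\para{Free groups over a finite group}
Fix a finite group $H$ and integers $e,c\geq 1$. Let $F_n$ be the free group on
\[S_n=\{t_g \mid g\in H\}\cup\{y_1,\ldots,y_n\},\]
and define $\rho_n\colon F_n\to H$ by $t_g\mapsto g$ and $y_i\mapsto 1$. Set
\[D_n=\ker\rho_n,\qquad K_n=D_n'D_n^e,\qquad E_n=F_n/K_n.\]
For an ordered surjection $f\colon [m]\to[n]$, let $\theta_f\colon F_n\to F_m$ fix each $t_g$ and send $y_i$ to $\prod_{j\in f^{-1}(i)}y_j$, with the factors in increasing order. Since $\rho_m\theta_f=\rho_n$, the $K_n$ form a subsystem $K$ of the system $F$, with quotient system $E$.

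The group $E_0$ is finite. It acts through $H$ on the finite abelian group $\Lambda=(\Z/e)[H]$, and
\begin{equation}
\label{eq:En}
E_n\cong\Lambda^n\rtimes E_0,
\end{equation}
with $y_i$ corresponding to the $i^{\text{th}}$ basis vector of $\Lambda^n$. Indeed, the evident map $F_n\to\Lambda^n\rtimes E_0$ kills $K_n$. The induced map has an inverse since $D_n/K_n$ is a $\Lambda$-module. In these coordinates,
\begin{equation}
\label{eq:thetaE}
\theta_f(\lambda_1,\ldots,\lambda_n;\alpha)=(\lambda_{f(1)},\ldots,\lambda_{f(m)};\alpha).
\end{equation}

\para{Fox derivatives}
Let $\Omega_n$ be the free left $\Z[E_n]$-module on symbols $dx$ for $x\in S_n$. Extend $x\mapsto dx$ to a map $d\colon F_n\to\Omega_n$ by the rule $d(uv)=du+u\,dv$. A theorem of Magnus \cite{Magnus} says that $d$ induces an injective homomorphism $K_n/K_n'\to\Omega_n$.

Make $\Omega$ into a system of abelian groups by setting $\theta_f(\alpha\,dx)=\theta_f(\alpha)\,d(\theta_f(x))$ for $\alpha\in E_n$ and $x\in S_n$. Then $\theta_f\circ d=d\circ\theta_f$, so $K/K'$ is a subsystem of $\Omega$. If $f^{-1}(i)=\{j_1<j_2<\cdots\}$, then
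\begin{equation}
\label{eq:thetady}
\theta_f(dy_i)=dy_{j_1}+y_{j_1}\,dy_{j_2}+y_{j_1}y_{j_2}\,dy_{j_3}+\cdots.
\end{equation}

\subsection{Tensor powers}
\label{section:fox}

Tensor products below are over $\Z$, with $\theta_f$ acting diagonally.

\begin{proposition}
\label{prop:omega}
For every $q\geq 1$, the system $\Omega^{\otimes q}$ is Noetherian.
\end{proposition}

The proof requires two lemmas about leading terms.

\para{Monomials}
The group $\Omega_n^{\otimes q}$ is free abelian on the finite set of \emph{monomials}
\[b=(\alpha_1\,dx_1)\otimes\cdots\otimes(\alpha_q\,dx_q)\qquad(\alpha_r\in E_n,\ x_r\in S_n).\]
Call $x_1,\ldots,x_q$ the \emph{letters} of $b$. In the coordinates \eqref{eq:En}, the $E_0$-components of the $\alpha_r$ form an element of $E_0^q$, the \emph{base} of $b$. For $i\in[n]$, their $i^{\text{th}}$ $\Lambda$-components form an element of $\Lambda^q$, the $i^{\text{th}}$ \emph{column} of $b$.

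Choose total orders on $\{t_g\}$, on $E_0^q$, and on $\Lambda^q$. Order $S_n$ by $t_g>y_1>y_2>\cdots>y_n$. Order monomials lexicographically, comparing first the letters, then the base, and then the columns from first to last.

For an ordered surjection $f\colon[m]\to[n]$, let $f_*b$ be the monomial obtained from $b$ by replacing each $\alpha_r$ with $\theta_f(\alpha_r)$ and each letter $y_i$ with $y_{\min f^{-1}(i)}$.

\begin{lemma}
\label{lemma:leading}
If $v\in\Omega_n^{\otimes q}$ has leading term $ab$, with $a\in\Z$ and $b$ a monomial, then $\theta_f(v)$ has leading term $a\,f_*b$.
\end{lemma}
\begin{proof}
By \eqref{eq:thetady}, the element $\theta_f(b)$ is the sum of $f_*b$ and monomials with a smaller sequence of letters. It is thus enough to show that $f_*$ is strictly increasing. It preserves comparisons of letters because $f$ is ordered, and it does not change the base. Suppose that two sequences of columns first differ in position $i$. By \eqref{eq:thetaE}, their images first differ in position $\min f^{-1}(i)$, and they have the same two entries there.
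\end{proof}

Say that $b$ \emph{divides} $b'$ if $b'=f_*b$ for some ordered surjection $f$.

\begin{lemma}
\label{lemma:wqo}
Every infinite sequence of monomials, with $n$ allowed to vary, has an infinite subsequence in which each term divides all later terms.
\end{lemma}
\begin{proof}
Define the \emph{type} of a monomial to consist of its base, the set of elements of $\Lambda^q$ that occur as its columns, and its sequence of letters with the subscripts of the $y_i$ erased. There are finitely many types, so we may assume that all terms have the same type.

Attach to $b\in\Omega_n^{\otimes q}$ a string of length $n$ in a fixed finite alphabet. Its $i^{\text{th}}$ symbol records the $i^{\text{th}}$ column, whether this is the first occurrence of that column, and the set $\{r\mid x_r=y_i\}$. By Higman's lemma \cite{Higman}, there is an infinite subsequence in which each string is a subsequence of all later strings.

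So let $b$ and $b'$ have the same type, and let $\iota\colon[n]\to[m]$ be an increasing map matching the string of $b$ with a subsequence of the string of $b'$. Define $f(\iota(i))=i$. For $j$ outside the image of $\iota$, the $j^{\text{th}}$ column of $b'$ also occurs in $b$. Let $f(j)$ be the position of its first occurrence in $b$. Then $\iota(f(j))$ is the position of its first occurrence in $b'$, so $\iota(f(j))<j$. Hence $\min f^{-1}(i)=\iota(i)$ for all $i$, and $f$ is an ordered surjection. The monomials $f_*b$ and $b'$ have the same letters, base, and columns, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
Suppose that $B^1\subsetneq B^2\subsetneq\cdots$ are subsystems. For each $r$, choose $n_r$ with $B^r_{n_r}\neq B^{r+1}_{n_r}$. Then choose $v_r\in B^{r+1}_{n_r}\setminus B^r_{n_r}$ whose leading monomial $b_r$ is as small as possible, and let $a_r$ be its leading coefficient.

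By Lemma~\ref{lemma:wqo}, there is an infinite set $I$ such that $b_r$ divides $b_s$ whenever $r<s$ lie in $I$. Since $\Z$ is Noetherian, for some $s\in I$ we can write $a_s=\sum k_ra_r$ with $k_r\in\Z$, the sum being over the $r\in I$ with $r<s$. For these $r$, choose $f_r$ with $(f_r)_*b_r=b_s$. Each $\theta_{f_r}(v_r)$ lies in $B^s_{n_s}$, so
\[v_s-\sum k_r\theta_{f_r}(v_r)\in B^{s+1}_{n_s}\setminus B^s_{n_s}.\]
By Lemma~\ref{lemma:leading}, this element has leading monomial smaller than $b_s$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main:chain}}
\label{section:chainproof}

\begin{proposition}
\label{prop:noetherian}
The system $F/\gamma_{c+1}(K)$ is Noetherian.
\end{proposition}
\begin{proof}
It suffices to treat $E=F/K$ and the layers $\gamma_q(K)/\gamma_{q+1}(K)$ for $1\leq q\leq c$. A subsystem $B$ of $E$ is determined by the subsystem of $\Omega$ spanned by the elements $\alpha\,dt_1$ with $\alpha\in B_n$. Thus $E$ is Noetherian by Proposition~\ref{prop:omega}.

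The $q$-fold commutator exhibits $\gamma_q(K)/\gamma_{q+1}(K)$ as a quotient of $(K/K')^{\otimes q}$. The groups $K_n/K_n'$ and $\Omega_n$ are free abelian, so $(K/K')^{\otimes q}$ is a subsystem of $\Omega^{\otimes q}$. Proposition~\ref{prop:omega} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:chain}]
There are finitely many groups of order at most $h$. We may therefore fix one of them, $H$, and consider only groups $X$ with a surjection $\pi\colon X\to H$ whose kernel $D$ satisfies $\gamma_{c+1}(D'D^e)=1$.

We may assume that $\Sigma=\{w_1,w_2,\ldots\}$ is countable. Let $B^r_n\leq F_n$ be generated by $\gamma_{c+1}(K_n)$ and all values of $w_1,\ldots,w_r$. The $B^r$ form an ascending chain of subsystems. By Proposition~\ref{prop:noetherian}, there is an $r$ such that $B^r_n$ contains all values of all words of $\Sigma$, for every $n$.

Suppose that $X$ satisfies $w_1,\ldots,w_r$, and consider $g_1,\ldots,g_n\in X$. Define $\varphi\colon F_n\to X$ by sending each $t_g$ to a lift of $g$ and sending $y_i$ to $g_i\varphi(t_{\pi(g_i)})^{-1}$. Then $\pi\varphi=\rho_n$, so $\varphi(K_n)\leq D'D^e$ and hence $\varphi(B^r_n)=1$. The image of $\varphi$ therefore satisfies $\Sigma$. It contains $g_1,\ldots,g_n$, which were arbitrary, so $X$ satisfies $\Sigma$.
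\end{proof}

\section{Critical groups}
\label{section:critical}

Here we prove Theorem~\ref{main:fitting}. We produce a family of normal subgroups in \S\ref{section:socle}, and in \S\ref{section:fittingproof} we show that their commutators vanish if the Fitting index is too large. This follows the plan of the proof of the Oates--Powell theorem \cite{OatesPowell,KovacsNewman}. There the commutators vanish because the Fitting subgroup has bounded class, which is not true in our setting.

\subsection{Irredundant families}
\label{section:socle}

We use the following criterion from \cite{OatesPowell}.

\begin{lemma}[{\cite[51.37]{Neumann}}]
\label{lemma:powell}
Let a finite group $X$ be generated by a subgroup $L$ and normal subgroups $M_1,\ldots,M_s$, where $s\geq 1$ and no $M_i$ can be omitted. If $[M_{\pi(1)},\ldots,M_{\pi(s)}]=1$ for all permutations $\pi$ of $[s]$, then $X$ is not critical.
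\end{lemma}

We also need some results of Gasch\"utz \cite{Gaschutz}; see \cite[III.4]{Huppert}. Let $X$ be finite and let $Y=X/\Frat(X)$. Then $\Frat(Y)=1$ and $\Fit(Y)=\Fit(X)/\Frat(X)$. Moreover, $\Fit(Y)$ is a direct product of abelian minimal normal subgroups of $Y$, and it has a complement in $Y$.

\begin{lemma}
\label{lemma:socle}
Let $Y$ be a finite group with $\Frat(Y)=1$. There are a subgroup $L$ and minimal normal subgroups $T_1,\ldots,T_s$ with the following properties.
\begin{compactenum}[\upshape(i)]
\item We have $Y=LT_1\cdots T_s$, and no $T_i$ can be omitted.
\item Every element centralizing all the $T_i$ lies in $\Fit(Y)$.
\end{compactenum}
\end{lemma}
\begin{proof}
Write $A=\Fit(Y)=T_1\times\cdots\times T_r$, and let $J$ be a complement to $A$. Let $B=T_{r+1}\times\cdots\times T_s$ be the product of the nonabelian minimal normal subgroups. The socle of $Y$ is $AB=A\times B$. Since $AB=A(AB\cap J)$ and $A$ is central in $AB$, we have $B=(AB)'\leq J$. Thus $AB\cap J=B$. Choose $L\leq J$ minimal subject to $LB=J$. Minimality gives $L\cap B\leq\Frat(L)$, so $L\cap B$ is nilpotent.

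Clearly $Y=LAB$. No $T_i$ with $i\leq r$ can be omitted, as $LB=J$ is a complement to $A$. If $T_i$ with $i>r$ could be omitted, then intersecting with $AB$ would give $AB=(L\cap B)\prod_{j\neq i}T_j$. This would make $T_i$ nilpotent, so (i) holds.

The centralizer $C$ of $AB$ equals $A(C\cap J)$. The subgroup $C\cap J$ is normalized by $J$ and centralized by $A$, so it is normal in $Y$. A minimal normal subgroup of $Y$ inside it would centralize itself, and so would lie in $A\cap J=1$. Hence $C=A$, proving (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{main:fitting}}
\label{section:fittingproof}

Let $N$ be the given normal subgroup of $G$. We begin with some laws of $G$. For each pair $\sigma=(i,j)$ with $0\leq i<j\leq h$, put $d_\sigma=x_i^{-1}x_j$. Consider an iterated commutator $w$, with any bracketing, whose entries are conjugates $d_\sigma^{\,y}$. We require that each entry have its own conjugating variable $y$ and that each $\sigma$ occur exactly $c+1$ times.

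The word $w$ has $h+1+(c+1)\binom{h+1}{2}$ variables. Among any $h+1$ elements of $G$, two are congruent modulo $N$. So under any evaluation in $G$, at least $c+1$ entries of $w$ lie in $N$, and the value lies in $\gamma_{c+1}(N)=1$. Thus every such $w$ is a law of $G$, and hence of $X$.

Suppose that $|X:\Fit(X)|>h$. Choose $x_0,\ldots,x_h\in X$ that are distinct modulo $\Fit(X)$, and let $D_\sigma$ be the normal closure of $d_\sigma$ in $X$. If two normal subgroups are generated by conjugation-invariant sets, then their commutator is generated by the commutators of elements of these sets. The laws $w$ therefore give:
\begin{equation}
\label{eq:vanish}
\text{any iterated commutator of the $D_\sigma$ in which each $\sigma$ occurs $c+1$ times is trivial.}
\end{equation}

Apply Lemma~\ref{lemma:socle} to $Y=X/\Frat(X)$. Replace $L$ with its preimage in $X$. For each $i$, let $M_i$ be a normal subgroup of $X$ that is minimal subject to having image $T_i$ in $Y$. Then $L,M_1,\ldots,M_s$ generate $X$, and no $M_i$ can be omitted.

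Since $d_\sigma\notin\Fit(X)$, there is an index $\iota(\sigma)$ such that $D_\sigma$ does not centralize $T_{\iota(\sigma)}$. If $i=\iota(\sigma)$, then $[M_i,D_\sigma]$ is a normal subgroup of $X$ inside $M_i$ that maps onto $T_i$. By minimality, $[M_i,D_\sigma]=M_i$.

For $i$ in the image of $\iota$, let $\sigma_1,\ldots,\sigma_q$ list the elements of $\iota^{-1}(i)$, each $c+1$ times. Then
\begin{equation}
\label{eq:Mi}
M_i=[M_i,D_{\sigma_1},\ldots,D_{\sigma_q}]\leq[D_{\sigma_1},\ldots,D_{\sigma_q}].
\end{equation}
Now consider $[M_{\pi(1)},\ldots,M_{\pi(s)}]$ for a permutation $\pi$. Deleting entries from a left-normed commutator of normal subgroups can only enlarge it. Delete the $M_i$ with $i$ outside the image of $\iota$, and enlarge the others using \eqref{eq:Mi}. The result is trivial by \eqref{eq:vanish}. By Lemma~\ref{lemma:powell}, the group $X$ is not critical. This contradiction proves Theorem~\ref{main:fitting}.\qed

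\section{Finite bases}
\label{section:positive}

We now prove Theorem~\ref{main:positive}. Let $G$ and $N$ be as in that theorem, and let $N$ have class $c$. Let $Q=G/N$ have order $h$ and exponent $e$. Choose $d\geq 1$ such that $N'$ has class $d$, as does $S'$ for each Sylow subgroup $S/N$ of $Q$.

\para{A finitely based variety containing $G$}
By the Oates--Powell theorem, $\var(Q)$ is defined by a single word $v$. For a group $X$, let $v(X)$ be the subgroup generated by the values of $v$. Let $v^*$ be the left-normed commutator of $c+1$ copies of $v$ in disjoint sets of variables. A group $X$ satisfies $v^*$ if and only if $v(X)$ has class $c$. In particular, $v^*$ is a law of $G$.

Choose $k\geq 2d+2$ that is at least the number of variables in $v^*$ and at least the number of variables in Theorem~\ref{main:fitting}. Let $\fW$ be the variety defined by all laws of $G$ in $k$ variables.

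\begin{lemma}
\label{lemma:W}
The variety $\fW$ is finitely based, and each of its subvarieties is generated by the critical groups that it contains.
\end{lemma}
\begin{proof}
Let $X$ be a finitely generated group satisfying $v^*$. Finitely generated groups in $\var(Q)$ are finite, so $v(X)$ is a finitely generated nilpotent subgroup of finite index. Hence $X$ is residually finite and all its subgroups are finitely generated.

Apply the second property to the free group of rank $k$ in the variety defined by $v^*$. It shows that $\fW$ is defined by $v^*$ and finitely many further laws. The first property shows that every subvariety of $\fW$ is generated by its finite groups. By induction on the order, a finite group lies in the variety generated by its critical sections.
\end{proof}

\para{Its critical groups}
The hypothesis on Sylow subgroups enters only through the next lemma.

\begin{lemma}
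\label{lemma:nilpotent}
If $X\in\fW$ is finite and nilpotent, then $X'$ has class $d$.
\end{lemma}
\begin{proof}
The conclusion is expressed by a law in $2d+2$ variables. We may thus assume that $X$ is a $p$-group generated by $2d+2\leq k$ elements. Then $X$ satisfies all laws of $G$, so it is a quotient of a finitely generated subgroup $Y$ of a Cartesian power $G^I$.

The group $Y/(Y\cap N^I)$ is finite. Let $Y_1\leq Y$ be the preimage of one of its Sylow $p$-subgroups. The index of $Y_1$ in $Y$ is prime to $p$, so $Y_1$ maps onto $X$. Each coordinate projection takes $Y_1$ into the preimage in $G$ of a $p$-subgroup of $Q$. By the choice of $d$, the group $Y_1'$ has class $d$, and so does $X'$.
\end{proof}

\begin{lemma}
\label{lemma:criticalclass}
Every critical group $X\in\fW$ lies in $\cC(h,e,c+d)$.
\end{lemma}
\begin{proof}
Let $D=\Fit(X)$. Theorem~\ref{main:fitting} gives $|X:D|\leq h$, and Lemma~\ref{lemma:nilpotent} shows that $D'$ has class $d$. The group $D^e$ lies in $v(X)$, so it has class $c$. By Fitting's theorem, the product of these two normal subgroups has class $c+d$.
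\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:positive}]
Since $G\in\fW$, it is enough to show that every subvariety $\fV$ of $\fW$ is finitely based. Let $\Sigma$ be the set of laws of $\fV$. Let $\Sigma_0\subset\Sigma$ be the finite set given by Theorem~\ref{main:chain} for the class $\cC(h,e,c+d)$, and let $\fV_0$ be the subvariety of $\fW$ defined by $\Sigma_0$. It contains $\fV$.

By Lemma~\ref{lemma:W}, the variety $\fV_0$ is finitely based and is generated by critical groups. By Lemma~\ref{lemma:criticalclass} these lie in $\cC(h,e,c+d)$, so they satisfy $\Sigma$. Therefore $\fV_0=\fV$.
\end{proof}

\section{Groups with no finite basis}
\label{section:negative}

We construct the groups of Theorem~\ref{main:negative} in \S\ref{section:construction} and exhibit a sequence of laws in \S\ref{section:laws}. In \S\ref{section:average} we show that these laws do not follow from the laws in any bounded number of variables. The remaining theorems are deduced in \S\ref{section:conclusion}.

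The laws involve conjugation by a long product of commutators, a device due to Newman \cite{Newman}. As in Yue's argument \cite{Yue}, we detect them with a homomorphism on the group of laws, defined by summing over a family of substitutions. Yue separates the terms of a law using the characters of a torus. A virtually nilpotent group has no such torus, and we use a first-order unipotent deformation instead.

\subsection{The construction}
\label{section:construction}

\para{The group $P$}
Fix a minimal nonabelian $p$-group $P$. It has two distinct maximal subgroups, both abelian. Their intersection is central and has index $p^2$. It follows that $C=P'$ is central of order $p$. Fix a generator $\sigma$ of $C$ and a maximal subgroup $A$ of $P$. Thus $A$ is abelian and normal of index $p$, and $C\leq A$.

Let $\cO$ be the ring generated by a primitive $|P|^{\text{th}}$ root of unity. Choose a homomorphism $\chi\colon A\to\cO^\times$ such that $\zeta=\chi(\sigma)$ is not $1$. Extend $\chi$ by zero to a function on $P$. We have $\chi(ag)=\chi(a)\chi(g)$ for $a\in A$ and $g\in P$.

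\para{Functions}
Let $R$ be the ring of functions $P\times\Z\to\cO$ under pointwise operations. With $\langle\tau\rangle$ infinite cyclic, the group $P\times\langle\tau\rangle$ acts on $R$ on the right by
\[\varphi^{g}(x,t)=\varphi(gx,t),\qquad\varphi^{\tau}(x,t)=\varphi(x,t+1).\]
Let $R_d\subset R$ consist of the functions that are polynomial of degree at most $d$ in $t$ for each $x$. This is a free abelian group of finite rank, and $R_dR_{d'}\subset R_{d+d'}$. Define
\[M_0=\{\varphi\in R_2\mid\varphi^\sigma=\varphi\},\qquad M_1=\{\varphi\in R_2\mid\varphi^\sigma=\zeta\varphi\}.\]
All of these subgroups are invariant under $P\times\langle\tau\rangle$.

\para{Matrices}
Let $R[\eps]=R\oplus R\eps$ with $\eps^2=0$. Set
\[\nu_0=0,\qquad\nu_1=1-p,\qquad\nu_2=\cdots=\nu_p=1.\]
What matters is that $\nu_1,\ldots,\nu_p$ sum to $0$ but are all congruent to $1$ modulo $p$. Let $\cU$ be the group of upper unitriangular matrices $U$ over $R[\eps]$, with rows and columns numbered $0,\ldots,p+1$, satisfying the following conditions.
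\begin{compactitem}
\item For $i<j$, we have $U_{ij}\in R_{2(j-i)}\oplus R_{2(j-i)}\eps$.
\item We have $U_{01}\in M_0$.
\item There are $a,b\in M_1$ such that $U_{j,j+1}=a+\nu_jb\eps$ for all $1\leq j\leq p$.
\end{compactitem}
This is a group since superdiagonal entries add under multiplication. We call $U_{0,p+1}$ the \emph{corner} of $U$.

Let $\langle\delta\rangle$ be infinite cyclic, and let $\delta$ act on $\cU$ by multiplying $U_{ij}$ by $1+(\nu_i+\cdots+\nu_{j-1})\eps$. This is conjugation by a diagonal matrix. It preserves $\cU$ because
\[(a+\nu_jb\eps)(1+\nu_j\eps)=a+\nu_j(a+b)\eps.\]
Together with the entrywise action of $P\times\langle\tau\rangle$, this gives an action of $\Gamma=P\times\langle\tau\rangle\times\langle\delta\rangle$ on $\cU$.

\para{The group $G$}
Let $Z\leq\cU$ consist of the matrices that differ from the identity only in the corner, and whose corner has no $\eps$-term. We identify $Z$ with $R_{2p+2}$. It is central in $\cU$ and invariant under $P\times\langle\tau\rangle$. It is fixed by $\delta$ since $\sum\nu_j=0$. Define
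\[\widehat G=\cU\rtimes\Gamma,\qquad G=\widehat G/Z,\qquad N=(\cU/Z)\rtimes\langle\tau,\delta\rangle,\]
so $G=N\rtimes P$. Filtering by distance from the diagonal gives a central series of $\cU/Z$. Its factors are free abelian of finite rank, and the commuting elements $\tau$ and $\delta$ act unipotently on them. Hence $N$ is finitely generated, torsion-free, and nilpotent.

A word is a law of $G$ exactly when all its values in $\widehat G$ lie in $Z$.

\subsection{A sequence of laws}
\label{section:laws}

For $n\geq 1$, define
\[m=[x_1,x_2,x_2],\qquad z=[y_1,y_1']\cdots[y_n,y_n'],\qquad w_n=[m^z,\underbrace{m,\ldots,m}_{p}].\]
Evaluate these words in $\widehat G$. Since $\Gamma$ has class $2$, the value of $m$ lies in $\cU$. The value of $z$ projects to an element $\bar z$ of $\Gamma'=C$.

\begin{lemma}
\label{lemma:law}
Let the value of $m$ have superdiagonal entries $\mu$ and $a+\nu_jb\eps$ for $1\leq j\leq p$. Then the value of $w_n$ is the element $(1-\chi(\bar z))\mu a^p$ of $Z$. In particular, $w_n$ is a law of $G$.
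\end{lemma}
\begin{proof}
For $U\in\cU$, let $\sd(U)$ be the matrix that agrees with $U$ on the superdiagonal and is zero elsewhere. For $U_0,\ldots,U_p\in\cU$ we have
\[[U_0,\ldots,U_p]=1+[\sd(U_0),\ldots,\sd(U_p)],\]
where the bracket on the right is the Lie bracket of matrices.

Write $\sd(m)=X_0+X_1$, where $X_0$ contains the entry $\mu$ and $X_1$ contains the other entries. Then $\sd(m^z)=X_0+\chi(\bar z)X_1$. Every strictly upper triangular matrix $Y$ satisfies $YX_0=0$. It follows that
\[[X_0+\chi(\bar z)X_1,\,X_0+X_1]=(1-\chi(\bar z))X_0X_1\quad\text{and}\quad[X_0X_1^j,\,X_0+X_1]=X_0X_1^{j+1}\]
for $j\geq 1$. The value of $w_n$ is thus $1+(1-\chi(\bar z))X_0X_1^p$. The only entry of $X_0X_1^p$ that can be nonzero is the corner, which is
\[\mu\prod_{j=1}^p(a+\nu_jb\eps)=\mu a^p+\mu a^{p-1}b\,(\nu_1+\cdots+\nu_p)\eps=\mu a^p.\qedhere\]
\end{proof}

\subsection{Averaging}
\label{section:average}

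\para{A homomorphism on laws}
Let $F$ be the free group on the variables of $w_n$. Let $X$ be the matrix supported on the superdiagonal with
\[X_{01}=\tbinom{t}{2},\qquad X_{j,j+1}=\chi(x)\tbinom{t}{2}\quad(1\leq j\leq p).\]
Then $1+X\in\cU$. Put $\Theta=(A\times P)^n$. For $g=(g_1,g_1',\ldots,g_n,g_n')\in\Theta$, define $\ev_g\colon F\to\widehat G$ by
\[x_1\mapsto 1+X,\qquad x_2\mapsto\tau,\qquad y_i\mapsto g_i,\qquad y_i'\mapsto g_i'.\]
For a function $V\colon\Theta\to R$, set
\[\langle V\rangle=\frac{p^n}{|\Theta|}\sum_{g\in\Theta}V(g)(1,0)\in\cO\otimes\mathbb{Q}.\]
If $w\in F$ is a law of $G$, then $\ev_g(w)\in Z\subset R$, and we define $\Psi(w)=\langle g\mapsto\ev_g(w)\rangle$. This is a homomorphism from the group of laws of $G$ in $F$ to $\cO\otimes\mathbb{Q}$.

\begin{lemma}
\label{lemma:value}
We have $\Psi(w_n)=p^n-1$.
\end{lemma}
\begin{proof}
The superdiagonal of $\ev_g(m)$ is obtained from $X$ by taking second differences in $t$. In the notation of Lemma~\ref{lemma:law} we thus have $\mu=1$ and $a=\chi(x)$, so
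\[\ev_g(w_n)(1,0)=1-\prod_{i=1}^n\chi([g_i,g_i']).\]
For fixed $g_i'$, the map $g_i\mapsto\chi([g_i,g_i'])$ is a character of $A$. Since $P$ is nonabelian, it is trivial exactly when $g_i'\in A$. The average of $\chi([g_i,g_i'])$ over $A\times P$ is therefore $1/p$, and $\Psi(w_n)=p^n(1-p^{-n})$.
\end{proof}

\para{Laws in few variables}
The main step is the following divisibility. The bound on $n$ does not depend on the words that are substituted.

\begin{proposition}
\label{prop:divisible}
Assume that $p^n>|P|^{k+1}$. If $f$ is a law of $G$ in $k$ variables and $h_1,\ldots,h_k\in F$, then $\Psi(f(h_1,\ldots,h_k))\in p\cO$.
\end{proposition}
\begin{proof}
Let $\bar F\leq F$ be generated by all the variables other than $x_1$. We can write
\[h_i=\omega_i(x_1^{r_1},\ldots,x_1^{r_L})\,\bar h_i\qquad(1\leq i\leq k),\]
where $r_1,\ldots,r_L,\bar h_1,\ldots,\bar h_k\in\bar F$ and the $\omega_i$ are words in new variables $u_1,\ldots,u_L$. Take further variables $s_1,\ldots,s_k$, and write
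\[f(\omega_1s_1,\ldots,\omega_ks_k)=f^\flat\cdot f(s_1,\ldots,s_k).\]
Here $f^\flat$ is a word in the conjugates $u_l^{v}$, with $v$ a word in the $s_i$. Substitute $1+\xi_{l,v}$ for $u_l^v$, where the $\xi_{l,v}$ are noncommuting indeterminates, and expand $f^\flat$ as a power series. Its part of degree $p+1$ is a finite sum
\[\sum_Tn_T\,\xi_{l_0,v_0}\xi_{l_1,v_1}\cdots\xi_{l_p,v_p}\qquad(n_T\in\Z),\]
indexed by sequences $T=(l_0,v_0,\ldots,l_p,v_p)$.

Now evaluate $u_l$ at $1+Y_l\in\cU$, with $Y_l$ supported on the superdiagonal, and evaluate $s_i$ at $\eta_i\in\Gamma$. Since $\Gamma$ embeds in $G$, we have $f(\eta_1,\ldots,\eta_k)=1$. Only products of exactly $p+1$ superdiagonal matrices contribute to the corner. The value of $f(\omega_1s_1,\ldots,\omega_ks_k)$ therefore has corner
\begin{equation}
\label{eq:corner}
\sum_Tn_T\prod_{j=0}^p\bigl(Y_{l_j}^{\,v_j(\eta_1,\ldots,\eta_k)}\bigr)_{j,j+1}.
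\end{equation}
Because $f$ is a law of $G$, this sum has no $\eps$-term, whatever the $Y_l$ and $\eta_i$ are.

For $g\in\Theta$, take $Y_l=X^{\ev_g(r_l)}$ and $\eta_i=\ev_g(\bar h_i)$. Let $V_T(g)\in R$ be the resulting product in \eqref{eq:corner}. Then
\begin{equation}
\label{eq:Psi}
\Psi(f(h_1,\ldots,h_k))=\sum_Tn_T\langle V_T\rangle.
\end{equation}

We sort the terms by a degree. Let $\Xi\cong\Z^{L+k}$ be the abelianization of the free group on the $u_l$ and $s_i$, and let $[v]\in\Xi$ denote the class of a word $v$. For $1\leq j\leq p$ put $d_j(T)=[u_{l_j}]+[v_j]$, and put $d(T)=d_1(T)+\cdots+d_p(T)$.

\begin{claim}
\label{claim:deform}
Let $\Delta\neq p\Xi$ be a coset of $p\Xi$ in $\Xi$. There are integers $n_T'$, independent of $g$, such that
\[\sum_{d(T)\in\Delta}n_TV_T(g)=p\sum_{d(T)\in\Delta}n_T'V_T(g)\qquad\text{for all }g\in\Theta.\]
\end{claim}
\begin{proof}[Proof of claim]
Choose a homomorphism $\lambda\colon\Xi\to\Z$ that is congruent to $1$ modulo $p$ on $\Delta$. Let $\kappa\colon\Xi\to\Z/p$ be any homomorphism. Then $\beta(d)=\delta^{\lambda(d)}\sigma^{\kappa(d)}$ defines a homomorphism from $\Xi$ to the center of $\Gamma$.

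In the evaluation attached to $g$, replace $Y_l$ with $Y_l^{\beta([u_l])}$ and replace $\eta_i$ with $\eta_i\beta([s_i])$. In \eqref{eq:corner}, the factor with $j=0$ does not change. For $j\geq 1$, the $j^{\text{th}}$ factor is multiplied by $\zeta^{\kappa(d_j(T))}\bigl(1+\nu_j\lambda(d_j(T))\eps\bigr)$. The vanishing of the $\eps$-term gives
\[\sum_Tn_T\,\zeta^{\kappa(d(T))}\bigl(\lambda(d(T))-p\lambda(d_1(T))\bigr)V_T(g)=0.\]
This holds for all $\kappa$, and $R$ is torsion-free. By orthogonality of the characters of $\Xi/p\Xi$, we obtain
\[\sum_{d(T)\in\Delta}n_T\bigl(\lambda(d(T))-p\lambda(d_1(T))\bigr)V_T(g)=0.\]
Each integer in parentheses is congruent to $1$ modulo $p$, and the claim follows.
\end{proof}

For the other two claims we need the value of $V_T(g)$ at $(1,0)$. For $q\in\bar F$, write $q(g)$ for the $P$-component of $\ev_g(q)\in P\times\langle\tau\rangle$. The other component does not depend on $g$. Setting $q_j=r_{l_j}v_j(\bar h_1,\ldots,\bar h_k)$, we find that
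\begin{equation}
\label{eq:VT}
V_T(g)(1,0)=b_T\prod_{j=1}^p\chi(q_j(g)).
\end{equation}
Here $b_T$ is a product of binomial coefficients, so it is an integer independent of $g$.

\begin{claim}
\label{claim:integral}
For every $T$, we have $\langle V_T\rangle\in\cO$.
\end{claim}
\begin{proof}[Proof of claim]
Partition $\Theta$ into $p^n$ parts of equal size according to the cosets $Ag_1',\ldots,Ag_n'$. Then $\langle V_T\rangle$ is the sum of the averages of \eqref{eq:VT} over the parts. Each part has the form $\{ag^0\mid a\in A^{2n}\}$ for some $g^0\in\Theta$.

Since $A$ is abelian and normal, for each $q\in\bar F$ there is a homomorphism $\psi_q\colon A^{2n}\to A$ with $q(ag^0)=\psi_q(a)\,q(g^0)$. On this part, \eqref{eq:VT} is therefore a constant in $\cO$ times a character of $A^{2n}$. Its average is either that constant or $0$.
\end{proof}

\begin{claim}
\label{claim:zero}
If $d(T)\in p\Xi$, then $\langle V_T\rangle\in p\cO$.
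\end{claim}
\begin{proof}[Proof of claim]
The hypothesis forces $l_1,\ldots,l_p$ to have a common value $l$. It also forces the exponent sum of each $s_i$ in $v_1\cdots v_p$ to be divisible by $p$. Consequently, the function
\[(r,\eta_1,\ldots,\eta_k)\longmapsto\prod_{j=1}^p\chi\bigl(r\,v_j(\eta_1,\ldots,\eta_k)\bigr)\]
on $P^{k+1}$ is unchanged when any one coordinate is multiplied by $\sigma$. Hence \eqref{eq:VT} depends only on the image of $(r_l(g),\bar h_1(g),\ldots,\bar h_k(g))$ in $(P/C)^{k+1}$.

Since $P/C$ is abelian, taking $g$ to this image is a homomorphism $\Theta\to(P/C)^{k+1}$. Its fibers all have the same size, and their number divides $|P|^{k+1}$. Thus $\langle V_T\rangle\in p^n|P|^{-(k+1)}\cO\subset p\cO$.
\end{proof}

By Claims~\ref{claim:deform} and \ref{claim:integral}, the terms of \eqref{eq:Psi} with $d(T)\notin p\Xi$ add up to an element of $p\cO$. By Claim~\ref{claim:zero}, each remaining term lies in $p\cO$.
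\end{proof}

\subsection{Proofs of Theorems~\ref{main:criterion}, \ref{main:index}, and \ref{main:negative}}
\label{section:conclusion}

\begin{proof}[Proof of Theorem~\ref{main:negative}]
Suppose that $G=N\rtimes P$ is finitely based. For some $k$, all its laws follow from its laws in $k$ variables. Choose $n$ with $p^n>|P|^{k+1}$. By Lemma~\ref{lemma:law}, the word $w_n$ is then a product of words $f(h_1,\ldots,h_k)$ with $f$ a law of $G$. After setting any extra variables equal to $1$, we may assume that the $h_i$ lie in $F$. Proposition~\ref{prop:divisible} gives $\Psi(w_n)\in p\cO$. But $\Psi(w_n)=p^n-1$ by Lemma~\ref{lemma:value}, and $p$ is not a unit in $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:criterion}]
Assume (i), and let $G\to Q$ have nilpotent kernel $N$. Each Sylow subgroup $S/N$ of $G/N$ is abelian, so $S'\leq N$. Theorem~\ref{main:positive} now gives (ii). Clearly (ii) implies (iii). If (i) fails, then $Q$ has a minimal nonabelian $p$-subgroup $P$ for some $p$. The group $N\rtimes P$ of Theorem~\ref{main:negative} maps to $Q$ with kernel $N$, so (iii) fails.
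\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:index}]
If $n$ is cube-free, then every group of order $n$ has abelian Sylow subgroups, and Theorem~\ref{main:criterion} applies. Suppose instead that $n=p^3r$. A nonabelian group $P$ of order $p^3$ is minimal nonabelian. Let $G=N\rtimes P$ be as in Theorem~\ref{main:negative}. Since $G$ has elements of infinite order, $\var(G)$ contains $\Z/r$. Therefore $G\times\Z/r$ has the same laws as $G$. It is not finitely based, and $N$ is a nilpotent normal subgroup of index $n$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\setlength{\itemsep}{1pt}

\bibitem{BryantNewman}
R. M. Bryant and M. F. Newman, Some finitely based varieties of groups, \emph{Proc. London Math. Soc.} (3) 28 (1974), 237--252.

\bibitem{Cohen}
D. E. Cohen, On the laws of a metabelian variety, \emph{J. Algebra} 5 (1967), 267--273.

\bibitem{Cossey}
J. Cossey, Laws in nilpotent-by-finite groups, \emph{Proc. Amer. Math. Soc.} 19 (1968), 685--688.

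\bibitem{Gaschutz}
W. Gasch\"utz, \"Uber die $\Phi$-Untergruppe endlicher Gruppen, \emph{Math. Z.} 58 (1953), 160--170.

\bibitem{GuptaKrasilnikov}
C. K. Gupta and A. Krasilnikov, The finite basis question for varieties of groups---some recent results, \emph{Illinois J. Math.} 47 (2003), 273--283.

\bibitem{Higman}
G. Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{Huppert}
B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{KovacsNewman}
L. G. Kov\'acs and M. F. Newman, Cross varieties of groups, \emph{Proc. Roy. Soc. London Ser. A} 292 (1966), 530--536.

\bibitem{Krasilnikov}
A. N. Krasil'nikov, The identities of a group with nilpotent commutator subgroup are finitely based, \emph{Math. USSR-Izv.} 37 (1991), no.~3, 539--553.

\bibitem{KrasilnikovShmelkin}
A. N. Krasil'nikov and A. L. Shmel'kin, The Specht property and basis rank of some products of varieties of groups, \emph{Algebra i Logika} 20 (1981), no.~5, 546--554.

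\bibitem{Lyndon}
R. C. Lyndon, Two notes on nilpotent groups, \emph{Proc. Amer. Math. Soc.} 3 (1952), 579--583.

\bibitem{Magnus}
W. Magnus, On a theorem of Marshall Hall, \emph{Ann. of Math.} 40 (1939), 764--768.

\bibitem{Neumann}
H. Neumann, \emph{Varieties of groups}, Ergebnisse der Mathematik und ihrer Grenzgebiete 37, Springer, 1967.

\bibitem{Newman}
M. F. Newman, Just non-finitely-based varieties of groups, \emph{Bull. Austral. Math. Soc.} 4 (1971), 343--348.

\bibitem{OatesPowell}
S. Oates and M. B. Powell, Identical relations in finite groups, \emph{J. Algebra} 1 (1964), 11--39.

\bibitem{Olshanskii}
A. Yu. Ol'shanskii, On the problem of a finite basis of identities in groups, \emph{Math. USSR-Izv.} 4 (1970), no.~2, 381--389.

\bibitem{SamSnowden}
S. V. Sam and A. Snowden, Gr\"obner methods for representations of combinatorial categories, \emph{J. Amer. Math. Soc.} 30 (2017), 159--203.

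\bibitem{Yue}
M. Yue, The finite basis problem for matrix and polycyclic groups, preprint, arXiv:2612.44235.

\end{thebibliography}

\end{document}
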